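\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Efficient, anonymous and almost weakly strategy-proof assignment with indifferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{ALR} ask whether a random assignment mechanism can be anonymous, sd-efficient and weakly strategy-proof when agents may be indifferent between objects. We show that the answer is yes up to an arbitrarily small error in the incentive requirement. For every number of agents and every $\eps>0$, we construct an anonymous, neutral and sd-efficient mechanism in which a misreport that yields a stochastically dominating lottery raises the probability of each upper contour set by at most $\eps$. Moreover, such a misreport must break a tie in an indifference class other than the agent's best and worst. The case $\eps=0$ remains open.
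\end{abstract}

\section{Introduction}

The probabilistic serial (PS) mechanism of \citet{BM01} assigns indivisible objects by lottery. Under strict preferences it is anonymous, efficient with respect to stochastic dominance (sd-efficient), and weakly strategy-proof: no misreport gives an agent a lottery that stochastically dominates her truthful one. In many applications, however, agents are indifferent between some objects. \citet{KS} extend PS to such preferences, and their extension loses the incentive property. Whether any mechanism keeps all three properties has been open since then. The question is stated explicitly by \citet{ALR}.

Three agents suffice to see the difficulty. Suppose that agent 1 ranks $a\succ b\succ c$, agent 2 ranks $a\succ c\succ b$, and agent 3 is indifferent between $a$ and $b$ and ranks $c$ last. Efficiency requires agent 3 to leave $a$ to the others, and the extended PS mechanism gives her $b$ with probability $3/4$. If she reports $a\succ b\succ c$, she first competes for $a$ and then returns to $b$. This gives her one of the two objects with probability $5/6$. The gain of $1/12$ is unavoidable for efficient and envy-free mechanisms, and half of it is unavoidable for every efficient extension of PS (see Section \ref{sec:standard}).

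We show that such gains can be made as small as one wishes, in a market of any fixed size, with no loss of efficiency or symmetry. For every $\eps>0$ we construct an anonymous, neutral and sd-efficient mechanism on the full preference domain. If a misreport yields a stochastically dominating lottery, or even a lexicographically better one, then it changes only the probabilities of upper contour sets that the agent already obtains with probability at least $1-\eps$. Such a misreport must also break a tie in an indifference class that is neither her best nor her worst. This falls short of an exact answer to the question, because our mechanism can be manipulated by small amounts (Example \ref{ex}). It does show that an impossibility theorem, if there is one, cannot give any positive lower bound on the gain from manipulation.

Our mechanism proceeds in steps. Each agent claims her favorite open objects. Overdemanded objects are rationed among the agents who have no alternative to them, and all other agents wait. Three features of the rationing govern incentives. First, an agent eats all the objects in her claim at the same time, so omitting one of them costs her its share. Second, a larger claim is eaten at a slightly lower rate, so adding objects is costly too. Third, waiting agents have priority over new claimants, but the priority is not absolute. If it were, a new claimant might face a fixed leftover of her favorite object. She could then compete for another object first and collect the leftover afterwards. We therefore let new claimants take a small amount from waiting agents, and we let this amount shrink quickly from step to step. It is the source of the error $\eps$.

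In the literature, \citet{BM01} prove that sd-efficiency and equal treatment of equals are incompatible with full strategy-proofness. With indifferences, \citet{KS} prove that sd-efficiency and envy-freeness are incompatible even with weak strategy-proofness. \citet{SY} strengthen this to ex post efficiency and a small domain, and \citet{ALR} rule out every extension of PS. In voting, \citet{BBEG} prove that no anonymous and neutral rule is sd-efficient and weakly strategy-proof, but their result does not apply to assignment. On the positive side, PS is immune to lexicographic manipulation under strict preferences \citep{SV}, and anonymous, efficient and strategy-proof mechanisms exist under dichotomous preferences \citep{BM04}. Our mechanism has these exact properties on both domains and bounds the gains everywhere else. Tolerating small gains from manipulation follows \citet{Schummer}.

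The construction borrows several ideas. Closing overdemanded objects step by step is the principle of the adaptive Boston mechanism and its fractional versions \citep{MS,Guo}. Overdemanded sets are used by \citet{DGS} and \citet{BM04}. Promising an agent an amount of an indifference class without fixing the objects is due to \citet{KS}. Our rationing equations are a variant of matrix scaling \citep{SK}.

Section \ref{sec:model} describes the model and Section \ref{sec:mech} defines the mechanism. Section \ref{sec:prop} states its properties. Section \ref{sec:standard} shows that neither PS nor random serial dictatorship can be adapted to achieve them. Section \ref{sec:concl} concludes. Proofs are in the Appendix.

\section{The random assignment model}\label{sec:model}

There is a set $I$ of $n$ agents and a set $O$ of $n$ objects.\footnote{Integer capacities, outside options and surplus objects are covered in the usual way, by adding copies of objects and completely indifferent agents.} Each agent $i$ has a complete and transitive preference relation $\succsim_i$ over $O$. Her \textbf{upper contour sets} are the sets $\{o'\in O:o'\succsim_i o\}$ with $o\in O$. An indifference class of $\succsim_i$ is \textbf{interior} if it is neither the best nor the worst class.

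\paragraph{Allocation} An \textbf{allocation} is a doubly stochastic matrix $p=(p_{i,o})_{i\in I,o\in O}$. Its row $p_i$ is the lottery of agent $i$. For any vector $z$ indexed by objects, we write $z(B)=\sum_{o\in B}z_o$.

A lottery $p'_i$ \textbf{weakly dominates} $p_i$ if $p'_i(U)\ge p_i(U)$ for every upper contour set $U$ of $\succsim_i$. It \textbf{strictly dominates} $p_i$ if, in addition, some inequality is strict. It is \textbf{lexicographically better} than $p_i$ if the two lotteries differ on some upper contour set, and $p'_i(U)>p_i(U)$ for the smallest such set $U$. A strictly dominating lottery is lexicographically better. An allocation is \textbf{sd-efficient} if no allocation gives every agent a weakly dominating lottery and some agent a strictly dominating one.

\paragraph{Mechanism} A \textbf{mechanism} selects an allocation for each preference profile. It is \textbf{anonymous} if renaming the agents permutes the rows accordingly. It is \textbf{neutral} if renaming the objects permutes the columns accordingly.

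Fix the reports of all agents other than $i$. Let $p_i$ be $i$'s lottery when she reports her true preferences, and let $p'_i$ be her lottery under a misreport. The misreport is a \textbf{strong manipulation} if $p'_i$ strictly dominates $p_i$. Its \textbf{gain} is $\max_U[p'_i(U)-p_i(U)]$, where $U$ ranges over her true upper contour sets. The gain bounds the increase in her expected utility for every utility function that represents $\succsim_i$ and takes values in $[0,1]$.

A mechanism is \textbf{weakly strategy-proof} if it admits no strong manipulation. It is \textbf{$\eps$-weakly strategy-proof} if every strong manipulation has gain at most $\eps$.

\section{The deferred rationing mechanism}\label{sec:mech}

The mechanism has parameters $\eta_t>0$ and $\kappa_t\in[0,\frac1{2n}]$ for $t=1,\dots,n$. They do not depend on the reports.

The \textbf{state} at the beginning of step $t$ consists of the set $O_t$ of open objects, the set $I_t$ of remaining agents, and a demand $d_j\in(0,1]$ and a status for each $j\in I_t$. The demands add up to $|O_t|$. The status of an agent is \textbf{new}, \textbf{waiting} or \textbf{protected}. Protected agents have demand one. We drop the index $t$ when the step is clear.

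\begin{center}
\textbf{Deferred Rationing}
\end{center}

\noindent\textbf{Initialization}: $O_1=O$ and $I_1=I$. Every agent is new and has demand one.

\medskip
\noindent\textbf{Step $t\ge1$}:
\begin{enumerate}
\item \textbf{Claiming}: The claim $T_j$ of each $j\in I_t$ is the set of her favorite objects in $O_t$. The excess demand for a set $B\subseteq O_t$ is
\[
e(B)=\sum_{j\in I_t:\,T_j\subseteq B}d_j-|B|.
\]
Let $D$ be the smallest set that maximizes $e$. The agents in $J=\{j\in I_t:T_j\subseteq D\}$ are \textbf{served} at this step.

If $D=\emptyset$, divide $O_t$ so that each $j\in I_t$ receives $d_j$ from $T_j$, and stop. Among all such divisions, use the one with the least sum of squared entries.

\item \textbf{Rationing}: For $j\in J$ and $b>0$, let $w_j=1-\kappa_t|T_j|$ and
\[
a_j(b)=\begin{cases}
\min\{w_j,\ d_j/(\eta_t+b)\} & \text{if $j$ is new},\\
d_j/(\eta_t+b) & \text{if $j$ is waiting},\\
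1/b & \text{if $j$ is protected}.
\end{cases}
\]
Find positive numbers $(\alpha_j)_{j\in J}$ and $(\beta_o)_{o\in D}$ that solve
\begin{equation}\label{eq:system}
\begin{cases}
\alpha_j=a_j\big(\beta(T_j)\big) & \text{for all } j\in J,\\
\sum_{j\in J:\,o\in T_j}\alpha_j\beta_o=1 & \text{for all } o\in D.
\end{cases}
\end{equation}
Each $j\in J$ receives $x_{j,o}=\alpha_j\beta_o$ of every $o\in T_j$. All other entries of $x$ are zero. Let $y_j=x_j(T_j)$ denote her total.

\item \textbf{Updating}: Served agents who are protected leave. Every other served agent $j$ becomes new, with demand $d_j-y_j$. If $t=1$, all unserved agents become protected. If $t\ge2$, unserved agents who are not protected become waiting.

Let $C$ be the largest subset of $O_t\setminus D$ such that exactly $|C|$ unserved protected agents $j$ have $T_j\setminus D\subseteq C$. Assign $C$ to these agents by a uniformly random perfect matching that respects their claims, and let them leave. Set $O_{t+1}=O_t\setminus(D\cup C)$.
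\end{enumerate}

In words, a served agent $j$ eats every object in her claim at rate $\alpha_j$, and object $o$ runs out at time $\beta_o$. We say that $j$ is \textbf{capped} if she is new and $\alpha_j=w_j$. The definition of $a_j$ implies that, for every served agent who is not protected,
\begin{equation}\label{eq:short}
d_j-y_j\ge\eta_t\alpha_j>0,\qquad\text{and}\qquad d_j-y_j=\eta_t\alpha_j\ \text{ if $j$ is not capped.}
\end{equation}

\begin{lemma}\label{lem:defined}
For any parameters, the mechanism is well defined and stops within $n$ steps. An unserved agent $j$ who remains after step $t$ claims $T_j\cap O_{t+1}\ne\emptyset$ at the next step. The solution of \eqref{eq:system} is unique and depends continuously on $\kappa_t$.
\end{lemma}

In particular, an agent who is not served at step 1 receives her best reported class with probability one.

\begin{example}\label{ex}
Consider four agents and four objects $\{a,b,c,h\}$, with the following preferences.
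\begin{center}
\begin{tabular}{cccc}
$\succsim_1$&$\succsim_2$&$\succsim_3$&$\succsim_4$\\\hline
$h$&$h$&$h$&$h$\\
$\{a,b\}$&$\{a,b\}$&$a$&$c$\\
$c$&$c$&$c$&$a$\\
&&$b$&$b$
\end{tabular}
\end{center}
\begin{itemize}
\item Step one: $D=\{h\}$, and each agent receives $1/4$ of $h$.
\item Step two: All agents are new and have demand $3/4$. Now $D=\{a,b\}$, and agents 1, 2 and 3 are served. If $\eta_2$ and $\kappa_2$ were zero, \eqref{eq:system} would be solved by $\alpha=(1/2,1/2,1)$ and $(\beta_a,\beta_b)=(1/2,1)$. Agents 1 and 2 would then receive their whole demands. Since $\eta_2>0$, they receive slightly less.
\item Step three: All agents complete their lotteries with $c$.
\end{itemize}
Now suppose that agent 1 reports $h\succ a\succ b\succ c$. At step two, $D=\{a\}$, and agents 1 and 3 each receive $1/2$ of $a$. At step three no set is overdemanded, and agent 1 receives $1/4$ of $b$. She has avoided her small probability of $c$. So the mechanism is not weakly strategy-proof. Theorem \ref{thm} shows that, for suitable parameters, all strong manipulations are of this kind.
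\end{example}

\section{Properties of the mechanism}\label{sec:prop}

Symmetry and efficiency hold whatever the parameters are.

\begin{proposition}\label{prop:eff}
Every deferred rationing mechanism is anonymous, neutral and sd-efficient.
\end{proposition}

To study incentives, we compare two runs of the mechanism. Call them \textbf{neighbors at step $t$} if they begin the step in the same state and only one agent $i$ makes different claims in them. We denote her claims by $T$ and $T'$, and we mark all quantities of the second run by primes. If $i$ is not served in the second run, we set $\alpha'_i=0$ and $x'_i=0$. When $i$ is served in the first run, define
\begin{equation}\label{eq:V}
V=x'_i(T\cap D')+|D\setminus D'|-\sum_{j\in J\setminus\{i\}:\,T_j\not\subseteq D'}d_j .
\end{equation}
The first term is the amount of $T$ that $i$ receives at this step of the second run. The other terms give the amount of $D\setminus D'$ that is left for her later, if her unserved rivals obtain their whole demands. The next lemma says that she cannot get more of $T$ without eating at a higher rate.

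\begin{lemma}\label{lem:compare}
Consider two neighbors at step $t$. Suppose that $i$ is served in the first run and is not protected. If $\alpha'_i\le\alpha_i$, then $V\le y_i$. Equality requires $T\subseteq T'$ and $\alpha'_i=\alpha_i$.
\end{lemma}

We now choose the parameters so that the losses at any step outweigh the small amounts taken from waiting agents at later steps.

\begin{lemma}\label{lem:param}
For every $\eps\in(0,1)$, there are parameters and numbers $\eps=\delta_0\ge\delta_1\ge\dots\ge\delta_n>0$ such that the following statements hold at every step $t$ of every run.
\begin{enumerate}
\item[(1)] Every unserved agent $j\in I_t$ eventually receives at least $d_j-\delta_t$ from $T_j\setminus D$.
\item[(2)] Every positive entry of $x$ exceeds $\delta_t$.
\item[(3)] For any two neighbors at step $t$ such that $i$ is served in the first run and is not protected, at least one of the following holds:
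\begin{enumerate}
\item[(a)] $V+n\delta_t<y_i$;
\item[(b)] $x'_i(T'\setminus T)>d_i-y_i$;
\item[(c)] $t\ge2$, $T'\subsetneq T$, and $d_i-y_i\le\eps$.
\end{enumerate}
\end{enumerate}
\end{lemma}

These parameters give our main result.

\begin{theorem}\label{thm}
For every $n$ and every $\eps\in(0,1)$, there is an anonymous, neutral, sd-efficient and $\eps$-weakly strategy-proof mechanism on the full preference domain.

Moreover, suppose that in this mechanism a misreport gives agent $i$ a lottery $p'_i$ that is lexicographically better than her truthful lottery $p_i$. Then:
\begin{enumerate}
\item[(1)] every upper contour set $U$ of $\succsim_i$ satisfies $p'_i(U)=p_i(U)$ or $p_i(U)\ge1-\eps$;
\item[(2)] the misreport strictly ranks two objects from the same interior class of $\succsim_i$.
\end{enumerate}
\end{theorem}

Part (2) restricts neither the reports of the other agents nor the misreports available to $i$. It therefore gives an exact guarantee agent by agent.

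\begin{corollary}
In the mechanism of Theorem \ref{thm}, an agent whose interior classes are all singletons has no strong manipulation, whatever the others report. This includes every agent with strict or dichotomous preferences.
\end{corollary}

\section{Comparison with the standard mechanisms}\label{sec:standard}

One may wonder whether $\eps$-weak strategy-proofness could be obtained by adjusting a familiar mechanism. It cannot for the two standard ones.

For PS, this can be read from known proofs with three agents. In the proof of Theorem 1 of \citet{SY}, every efficient and envy-free mechanism gives some agent her best class with probability $3/4$, and a misreport raises it to $5/6$. So envy-freeness forces $\eps\ge1/12$.

Next, take an sd-efficient mechanism that agrees with PS under strict preferences, and consider the profile in the Introduction. \citet{ALR} show that agent 3 receives no $a$. Let $v$ be her probability of $b$. By reporting $a\succ b\succ c$, she obtains $\{a,b\}$ with probability $5/6$. If her true ranking is instead $b\succ c\succ a$, she receives $3/4$ of $b$ and $1/4$ of $c$, and reporting the tie gives her $v$ of $b$ and $1-v$ of $c$. One of these misreports is a strong manipulation with gain $\max\{5/6-v,\ v-3/4\}\ge1/24$.

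The other standard mechanism is random serial dictatorship (RSD), in which agents choose in a uniformly random order. It is strategy-proof but not sd-efficient. Repairing its inefficiency by Pareto improvements creates substantial gains, even under strict preferences. The proof uses the four-agent example of \citet{BM01}.

\begin{proposition}\label{prop:rsd}
Let $n\ge4$. Suppose that an sd-efficient mechanism gives every agent a lottery that weakly dominates her RSD lottery at every strict profile. Then it admits a strong manipulation with gain at least $1/12$.
\end{proposition}

\section{Conclusion}\label{sec:concl}

On the full preference domain, anonymity, neutrality and sd-efficiency are compatible with an arbitrarily small bound on the gain from strong manipulation. Letting $\eps$ tend to zero does not settle the exact question, because the losses that deter some misreports vanish along with the gains. An exact positive answer would have to remove the incentive in Example \ref{ex} while keeping it costly to postpone a claim. Our parameters come from an existence argument, and we make no claim about the complexity of computing the mechanism.

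\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Aziz et~al.(2017)]{ALR} Aziz, H., P. Luo, and C. Rizkallah (2017). Incompatibility of efficiency and strategyproofness in the random assignment setting with indifferences. \emph{Economics Letters} 160, 46--49.

\bibitem[Bogomolnaia and Moulin(2001)]{BM01} Bogomolnaia, A., and H. Moulin (2001). A new solution to the random assignment problem. \emph{Journal of Economic Theory} 100, 295--328.

\bibitem[Bogomolnaia and Moulin(2004)]{BM04} Bogomolnaia, A., and H. Moulin (2004). Random matching under dichotomous preferences. \emph{Econometrica} 72, 257--279.

\bibitem[Brandl et~al.(2018)]{BBEG} Brandl, F., F. Brandt, M. Eberl, and C. Geist (2018). Proving the incompatibility of efficiency and strategyproofness via SMT solving. \emph{Journal of the ACM} 65(2).

\bibitem[Demange et~al.(1986)]{DGS} Demange, G., D. Gale, and M. Sotomayor (1986). Multi-item auctions. \emph{Journal of Political Economy} 94, 863--872.

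\bibitem[Guo et~al.(2021)]{Guo} Guo, X., S. Sikdar, L. Xia, Y. Cao, and H. Wang (2021). Favoring eagerness for remaining items: Designing efficient, fair, and strategyproof mechanisms. arXiv:2109.08856.

\bibitem[Katta and Sethuraman(2006)]{KS} Katta, A.-K., and J. Sethuraman (2006). A solution to the random assignment problem on the full preference domain. \emph{Journal of Economic Theory} 131, 231--250.

\bibitem[Mennle and Seuken(2014)]{MS} Mennle, T., and S. Seuken (2014). Partial strategyproofness: Relaxing strategyproofness for the random assignment problem. arXiv:1401.3675.

\bibitem[Schulman and Vazirani(2012)]{SV} Schulman, L.~J., and V.~V. Vazirani (2012). Allocation of divisible goods under lexicographic preferences. arXiv:1206.4366.

\bibitem[Schummer(2004)]{Schummer} Schummer, J. (2004). Almost-dominant strategy implementation: Exchange economies. \emph{Games and Economic Behavior} 48, 154--170.

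\bibitem[Sethuraman and Ye(2014)]{SY} Sethuraman, J., and C. Ye (2014). A note on the assignment problem with uniform preferences. arXiv:1412.6078.

\bibitem[Sinkhorn and Knopp(1967)]{SK} Sinkhorn, R., and P. Knopp (1967). Concerning nonnegative matrices and doubly stochastic matrices. \emph{Pacific Journal of Mathematics} 21, 343--348.

\end{thebibliography}

\appendix
\section*{Appendix: Proofs}

We first record four facts that are used throughout.

The indicator of $T_j\subseteq B$ is a supermodular function of $B$. Hence $e$ is supermodular, its maximizers are closed under intersection, and the smallest maximizer $D$ exists. Comparing $e(D)$ with $e(D\setminus P)$ and with $e(D\cup B)$ gives the first two facts.
\begin{itemize}
\item[(F1)] For every nonempty $P\subseteq D$, $\ \sum_{j\in J:\,T_j\cap P\neq\emptyset}d_j>|P|$.
\item[(F2)] For every $B\subseteq O_t\setminus D$, $\ \sum_{j\in I_t\setminus J:\,T_j\setminus D\subseteq B}d_j\le|B|$.
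\item[(F3)] If $i$ is unserved in both of two neighbors, then $D=D'$.
\end{itemize}
For (F3), let $e_{-i}$ be the excess demand of the agents other than $i$. Then $e_{-i}\le e$, with equality at $D$. So $D$ maximizes $e_{-i}$, and every maximizer of $e_{-i}$ maximizes $e$. Thus $D$ is the smallest maximizer of $e_{-i}$. The same holds for $D'$.

For the last fact, write $Y_j(b)=b\,a_j(b)$. Every $a_j$ is nonincreasing. If $j$ is protected, then $Y_j\equiv1$. Otherwise $Y_j$ is continuous and strictly increasing, with limit $0$ at zero and limit $d_j$ at infinity.
\begin{itemize}
\item[(F4)] Let $\beta$ and $\beta'$ be positive vectors on $T_j$. Put $x_{j,o}=a_j(\beta(T_j))\beta_o$ and $x'_{j,o}=a_j(\beta'(T_j))\beta'_o$. Suppose that $Q=\{o\in T_j:\beta'_o>\beta_o\}$ is nonempty. Then $x'_j(Q)\ge x_j(Q)$, and the inequality is strict unless $j$ is protected and $Q=T_j$.
\end{itemize}
To see this, let $r=\beta(Q)$, $r'=\beta'(Q)$ and $s=\beta(T_j\setminus Q)$. Then $r'>r$ and $\beta'(T_j)\le r'+s$, so
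\[
x'_j(Q)\ge r'a_j(r'+s)=\frac{r'}{r'+s}\,Y_j(r'+s)\ge\frac{r}{r+s}\,Y_j(r+s)=x_j(Q).
\]
The second inequality is strict if $s>0$ or if $Y_j$ is strictly increasing.

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:defined}}]
We show by induction that each step is well defined and that the claims at each step satisfy two conditions.
\begin{itemize}
\item[(A1)] For every $B\subseteq O_t$, the waiting and protected agents with $T_j\subseteq B$ have total demand at most $|B|$.
\item[(A2)] For every nonempty $B\subseteq O_t$, fewer than $|B|$ protected agents have $T_j\subseteq B$.
\end{itemize}
Both hold at step 1, where all agents are new. Suppose that they hold at step $t$.

If $D=\emptyset$, then (F2) is Hall's condition, and the demands add up to $|O_t|$. So the feasible divisions form a nonempty polytope, on which the sum of squares has a unique minimizer. From now on let $D\neq\emptyset$.

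\emph{Existence of a solution.} For $j\in J$, let $F_j(s)=\int_0^sY_j(\exp r)\,dr$. This function is increasing, convex, 1-Lipschitz and continuously differentiable. Hence
\[
\Phi(u)=\sum_{j\in J}F_j\Big(\log\sum_{o\in T_j}\exp u_o\Big)-\sum_{o\in D}u_o
\]
is convex and differentiable on $\mathbb R^D$. With $\beta_o=\exp u_o$, the condition $\nabla\Phi(u)=0$ is exactly \eqref{eq:system}. So the solutions correspond to the minimizers of $\Phi$.

Fix $v\in\mathbb R^D\setminus\{0\}$, and let $m_j=\max_{o\in T_j}v_o$. Let $\iota_j=1$ if $j$ is protected and $\iota_j=0$ otherwise. For $s>0$, put $P_s=\{o:v_o>s\}$ and $N_s=\{o:v_o<-s\}$. Then
\begin{align*}
\lim_{\lambda\to\infty}\frac{\Phi(\lambda v)}{\lambda}
&=\sum_{j\in J}\big(d_j\max\{m_j,0\}+\iota_j\min\{m_j,0\}\big)-\sum_{o\in D}v_o\\
&=\int_0^\infty\Big(\sum_{j\in J:\,T_j\cap P_s\ne\emptyset}d_j-|P_s|\Big)ds
+\int_0^\infty\Big(|N_s|-\sum_{j\in J:\,T_j\subseteq N_s}\iota_j\Big)ds .
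\end{align*}
Each integrand is zero when its set is empty. Otherwise it is positive, by (F1) and (A2) respectively. So the limit is positive. The closed convex set $\{u:\Phi(u)\le\Phi(0)\}$ therefore contains no ray from the origin. It is bounded, and $\Phi$ has a minimizer.

\emph{Uniqueness.} Suppose that $\beta\neq\beta'$ are two solutions. After exchanging them if necessary, $R=\{o\in D:\beta'_o>\beta_o\}$ is nonempty. Both solutions assign the amount $|R|$ of $R$. By (F4), every served agent whose claim meets $R$ is protected and claims a subset of $R$. Each of these agents receives exactly her demand from $R$, so their total demand is $|R|$. This contradicts (F1).

\emph{Continuity.} The function $\Phi$ is jointly continuous in $u$ and $\kappa_t$. Let $u^*$ be its minimizer at a given $\kappa_t$, and take any sphere around $u^*$. On the sphere we have $\Phi>\Phi(u^*)$. By compactness, this remains true for nearby values of $\kappa_t$. By convexity, the minimizers for those values lie inside the sphere.

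\emph{Updating.} By \eqref{eq:short}, the served agents who remain have positive demands. For $B\subseteq O_t\setminus D$, let $\nu(B)$ be the number of unserved protected agents with $T_j\setminus D\subseteq B$, using the updated statuses. The function $\nu$ is supermodular, and $\nu(B)\le|B|$ by (F2). Hence the sets with $\nu(B)=|B|$ are closed under union, and $C$ exists. Hall's theorem provides a perfect matching for $C$.

By (F2) applied to $C$, no other unserved agent has $T_j\setminus D\subseteq C$. So every unserved agent who remains has $T_j\cap O_{t+1}\ne\emptyset$, and this set is her next claim. For $B\subseteq O_{t+1}$, applying (F2) to $B\cup C$ and subtracting $|C|$ gives (A1) at step $t+1$. If $B\ne\emptyset$, the maximality of $C$ gives $\nu(B\cup C)<|B|+|C|$, which is (A2).

Total demand and the number of open objects both fall by $|D|+|C|\ge1$. The served agents keep a total demand of $e(D)>0$, so $O_{t+1}\neq\emptyset$. Hence the mechanism stops within $n$ steps and returns an allocation.
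\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:eff}}]
Every operation in the mechanism has a unique outcome and is defined without reference to names. So the mechanism is anonymous and neutral.

Let $p$ be the allocation at some profile. Give each object a price $\pi_o$. At a step $t$ other than the last, the objects of $D$ get price $-2t$ and those of $C$ get price $-2t-1$. If $t$ is the last step, all objects of $O_t$ get price $-2t$.

Suppose that agent $i$ receives a positive amount of $o$ at step $t$. Then $o\in T_i$. Every object that she strictly prefers to $o$ was closed before step $t$, so its price exceeds $\pi_o$. Every object indifferent to $o$ was either closed before step $t$ or lies in $T_i$. We have $T_i\subseteq D$ if she is served, $T_i\subseteq D\cup C$ if she is matched in $C$, and $T_i\subseteq O_t$ at the last step. So the price of such an object is at least $\pi_o$.

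Define $g_i(o)=\min\{\pi_{o'}:o'\succsim_i o\}$. Then $g_i\le\pi$, and $g_i$ is weakly higher on better objects. If $p_{i,o}>0$, then $g_i(o)=\pi_o$, and $g_i(o')>g_i(o)$ for all $o'\succ_i o$.

Let $q_i$ weakly dominate $p_i$. The two lotteries can be coupled so that the outcome of $q_i$ is always at least as good as that of $p_i$. Under strict dominance it is strictly better with positive probability. Hence
\[
\sum_o q_{i,o}\pi_o\ \ge\ \sum_o q_{i,o}g_i(o)\ \ge\ \sum_o p_{i,o}g_i(o)=\sum_o p_{i,o}\pi_o,
\]
and the second inequality is strict under strict dominance. If an allocation $q$ violated the sd-efficiency of $p$, summing over the agents would give $\pi(O)>\pi(O)$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:compare}}]
Let
\[
R=(D\setminus D')\cup\{o\in D\cap D':\beta'_o>\beta_o\}.
\]
For $j\in J\setminus\{i\}$, put $z_j=x'_j(R)$ if $T_j\subseteq D'$, and $z_j=d_j$ otherwise. We claim that
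\begin{equation}\label{eq:z}
z_j\ge x_j(R),\quad\text{with equality only if } x_j(R)\in\{0,1\}.
\end{equation}
Suppose first that $T_j\subseteq D'$. Agent $j$ has the same function $a_j$ in both runs. If $T_j\cap R=\emptyset$, both sides are zero. Otherwise (F4) applies, and equality means that $j$ is protected and $T_j\subseteq R$, so that $x_j(R)=1$. Suppose next that $T_j\not\subseteq D'$. Then $z_j=d_j\ge y_j\ge x_j(R)$. By \eqref{eq:short}, equality requires $j$ to be protected, and again $x_j(R)=1$. This proves \eqref{eq:z}.

In the second run, the amount assigned from $R\cap D'$ is $|R\cap D'|$. So
\[
x'_i(R\cap D')\le|R\cap D'|-\sum_{j\in J\setminus\{i\}:\,T_j\subseteq D'}z_j .
\]
Also $x'_i(T\cap D')\le x'_i(T\setminus R)+x'_i(R\cap D')$. We substitute these bounds into \eqref{eq:V}, and then use \eqref{eq:z} and $|R|=\sum_{j\in J}x_j(R)$. This gives
\begin{equation}\label{eq:chain}
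V\le x'_i(T\setminus R)+|R|-\sum_{j\in J\setminus\{i\}}z_j\le x'_i(T\setminus R)+x_i(R).
\end{equation}
Every $o\in T\setminus R$ lies in $D\cap D'$ and has $\beta'_o\le\beta_o$. Hence
\begin{equation}\label{eq:entry}
x'_{i,o}\le\alpha'_i\beta'_o\le\alpha_i\beta_o=x_{i,o}.
\end{equation}
Therefore $V\le x_i(T\setminus R)+x_i(R)=y_i$.

Suppose that $V=y_i$. Then \eqref{eq:z} is an equality for every $j$, so $x_i(R)=|R|-\sum_{j\in J\setminus\{i\}}x_j(R)$ is an integer. Since $i$ is not protected, $x_i(R)\le y_i<1$. Thus $x_i(R)=0$, which means that $T\cap R=\emptyset$. Then \eqref{eq:entry} holds with equality for every $o\in T$. As $x_{i,o}>0$ on $T$, this forces $T\subseteq T'$ and $\alpha'_i=\alpha_i$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lem:param}}]
Suppose that $\delta_{t-1}$ and the parameters of the steps before $t$ have been chosen. There are finitely many profiles. So only finitely many combinations of a state and claims arise at step $t$, and only finitely many pairs of neighbors. These combinations and their sets $D$ do not depend on the parameters still to be chosen. We choose $\eta_t$, $\kappa_t$ and $\delta_t$ in this order.

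\emph{Choice of $\eta_t$.} Fix a combination with $D\ne\emptyset$, and set $\kappa_t=0$. We claim that $\beta_o/\eta_t\to\infty$ as $\eta_t\to0$, for every $o\in D$.

Otherwise, there is a sequence $\eta_t\to0$ along which each ratio $\beta_o/\eta_t$ converges in $[0,\infty]$, and the set $S$ of objects with a finite limit is nonempty. Consider the amounts $x_j(S)$ of the served agents along this sequence.
\begin{itemize}
\item A new agent receives at most $\beta(S)$, which tends to zero.
\item A waiting or protected agent with $T_j\not\subseteq S$ receives at most $\beta(S)/\beta(T_j)$, which tends to zero.
\item A waiting agent with $T_j\subseteq S$ receives $d_j\beta(T_j)/(\eta_t+\beta(T_j))$, whose limit is less than $d_j$.
\item A protected agent with $T_j\subseteq S$ receives one.
\end{itemize}
If some waiting agent has $T_j\subseteq S$, the limit of the total is less than $|S|$ by (A1). If none has, it is less than $|S|$ by (A2). But the total always equals $|S|$. This proves the claim.

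We can therefore fix $\eta_t>0$ such that, at $\kappa_t=0$, every combination satisfies
\begin{equation}\label{eq:beta}
\beta_o>\eta_t/\delta_{t-1}\quad\text{for all }o\in D.
\end{equation}

\emph{Choice of $\kappa_t$.} By Lemma \ref{lem:defined}, \eqref{eq:beta} continues to hold for all small $\kappa_t$. Consider a pair of neighbors in which $i$ is new, $T\subseteq D$ and $T\not\subseteq T'$. If $\alpha_i<1$ at $\kappa_t=0$, then by continuity $i$ is not capped in the first run for small $\kappa_t$. If $\alpha_i=1$ at $\kappa_t=0$, then $\alpha'_i\le\alpha_i$ there, and Lemma \ref{lem:compare} gives $V<y_i$. By continuity, this inequality also holds for small $\kappa_t$. So we can fix $\kappa_t>0$ such that \eqref{eq:beta} holds and every pair of neighbors satisfies
\begin{equation}\label{eq:cap}
\text{$i$ is capped in the first run and }T\not\subseteq T'\quad\Longrightarrow\quad V<y_i .
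\end{equation}

By \eqref{eq:short} and \eqref{eq:beta}, every served agent who is neither protected nor capped satisfies
\begin{equation}\label{eq:small}
d_j-y_j=\eta_t\alpha_j\le\eta_t/\beta(T_j)<\delta_{t-1}.
\end{equation}

Now take two neighbors as in statement (3). We show that $V<y_i$, or (b) holds, or (c) holds.

Suppose that $i$ is capped in the first run. If $T\not\subseteq T'$, then \eqref{eq:cap} applies. If $T\subsetneq T'$, then $\alpha'_i\le1-\kappa_t|T'|<1-\kappa_t|T|=\alpha_i$, and Lemma \ref{lem:compare} gives $V<y_i$.

Suppose that $i$ is not capped in the first run, so that $d_i-y_i=\eta_t\alpha_i$. If $\alpha'_i<\alpha_i$, Lemma \ref{lem:compare} gives $V<y_i$. So let $\alpha'_i\ge\alpha_i$. Then $i$ is served in the second run, and there are three cases.
\begin{itemize}
\item There is an object $o\in T'\setminus T$. By \eqref{eq:beta}, $\beta'_o>\eta_t$. So $x'_{i,o}=\alpha'_i\beta'_o>\alpha_i\eta_t=d_i-y_i$, and (b) holds.
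\item $T'\subsetneq T$ and $t\ge2$. Then (c) holds by \eqref{eq:small}.
\item $T'\subsetneq T$ and $t=1$. If $\alpha'_i=\alpha_i$, Lemma \ref{lem:compare} gives $V<y_i$. Let $\alpha'_i>\alpha_i$. All demands equal one, so by (F1) at least $|D\setminus D'|$ agents of $J\setminus\{i\}$ have claims that meet $D\setminus D'$. By \eqref{eq:V} and \eqref{eq:short},
\[
V\le y'_i\le1-\eta_1\alpha'_i<1-\eta_1\alpha_i=y_i .
\]
\end{itemize}

\emph{Choice of $\delta_t$.} Only finitely many positive entries $x_{j,o}$ and positive differences $y_i-V$ occur at step $t$. Choose $\delta_t\in(0,\delta_{t-1}]$ such that $n\delta_t$ is smaller than all of them. This gives statements (2) and (3).

It remains to prove statement (1), once all the choices are made. By Lemma \ref{lem:defined}, an agent $j$ who is unserved at step $t$ keeps her demand, and claims only objects of $T_j\setminus D$, until she next receives something. If that happens at the last step, or if she is then protected, she receives $d_j$. Otherwise she is served as a waiting agent at some step $t'>t$. By \eqref{eq:small}, she then receives more than $d_j-\delta_{t'-1}\ge d_j-\delta_t$.
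\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Theorem \ref{thm}}]
Use the parameters of Lemma \ref{lem:param}. By Proposition \ref{prop:eff}, the mechanism is anonymous, neutral and sd-efficient. Part (1) implies $\eps$-weak strategy-proofness, so it suffices to prove parts (1) and (2).

Suppose that $p'_i$ is lexicographically better than $p_i$. We compare the truthful run with the run under the misreport, which carries primes. Agent $i$ is served at step 1 of the truthful run, since otherwise she receives her best class with probability one.

Call a step \emph{decisive} if the runs begin it in the same state, $i$'s claims differ, and she is served in at least one of the runs. Consider a step that begins in the same state and is not decisive. If her claims agree, the step is identical in both runs. If they differ, she is unserved in both runs. Then the step is not the first, and she is not protected. By (F3), $D=D'$. So either both runs stop, or they have the same rationing, the same set $C$ and the same next state.

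If no step is decisive, the runs reach the last step in the same state, and $i$ has received the same amounts in both. Truthful reporting then fills her remaining demand with her best open objects. So $p_i$ weakly dominates $p'_i$, a contradiction.

Let $t$ be the first decisive step. The runs are neighbors at step $t$, and $i$ has received the same amounts before it. Let $T$ and $T'$ be her claims. Let $U$ be the smallest upper contour set of $\succsim_i$ that contains $T$. Every smaller upper contour set consists of closed objects, so $p_i$ and $p'_i$ agree on it. Everything that she received before step $t$ lies in $U$, because she received it from truthful claims made while $T$ was open. Moreover, $U\cap O_t=T$. Hence
\[
p_i(U)=1-d_i+p_i(T)\qquad\text{and}\qquad p'_i(U)=1-d_i+p'_i(T).
\]
Since $p'_i$ is lexicographically better than $p_i$, we must have
\begin{equation}\label{eq:noloss}
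p'_i(T)\ge p_i(T).
\end{equation}
Her total from $O_t$ is $d_i$ in either run. So we also have
\begin{equation}\label{eq:room}
p'_i(T)\le d_i-x'_i(T'\setminus T).
\end{equation}

\emph{Case 1: $i$ is served at step $t$ of the truthful run.} Then $p_i(T)=y_i$. She is not protected, so Lemma \ref{lem:param}(3) applies. Alternative (b) contradicts \eqref{eq:noloss} and \eqref{eq:room}.

In the second run, her final amount of $T\cap D'$ is $x'_i(T\cap D')$. The rest of $T$ lies in $D\setminus D'$. By Lemma \ref{lem:param}(1), every $j\in J\setminus\{i\}$ with $T_j\not\subseteq D'$ eventually receives at least $d_j-\delta_t$ from $T_j\setminus D'\subseteq D\setminus D'$. Therefore $p'_i(T)\le V+n\delta_t$, and alternative (a) contradicts \eqref{eq:noloss} as well. So (c) holds.

\emph{Case 2: $i$ is unserved at step $t$ of the truthful run.} Then $t\ge2$, and $p_i(T)\ge d_i-\delta_t$ by Lemma \ref{lem:param}(1). She is served in the second run. If $T'\not\subseteq T$, then Lemma \ref{lem:param}(2) and \eqref{eq:room} give $p'_i(T)<d_i-\delta_t$, contradicting \eqref{eq:noloss}. So $T'\subsetneq T$.

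In both cases $t\ge2$, $T'\subsetneq T$ and $p_i(U)\ge1-\eps$. The lotteries agree on all smaller upper contour sets, and $p_i$ gives probability at least $1-\eps$ to all larger ones. This proves part (1).

Since $T'\subsetneq T$, the misreport strictly ranks two objects of $T$. The indifference class containing $T$ is not her best class, which was closed at step 1. It is not her worst class either, since then $U=O$ and the two lotteries would agree on every upper contour set. This proves part (2).
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:rsd}}]
Let $n=4$. Agent 2 ranks $a\succ b\succ c\succ d$, and agents 3 and 4 rank $b\succ a\succ d\succ c$.

Suppose first that agent 1 reports $a\succ b\succ c\succ d$. RSD gives every agent $\{a,b\}$ with probability $1/2$. By dominance and feasibility, so does the mechanism. The amount of $b$ held by agents 1 and 2 then equals the amount of $a$ held by agents 3 and 4. Both amounts are zero, since otherwise a swap would violate sd-efficiency. The same argument applies to $c$ and $d$. So agent 1 receives $1/2$ of $a$ and $1/2$ of $c$.

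Now let her true ranking be $a\succ c\succ b\succ d$, and let her report it. Under RSD she receives $a$ exactly when she is first, or second after agent 3 or 4. This has probability $5/12$. She never receives $b$. So RSD gives the other agents $2-5/12$ of $\{a,b\}$ in total. This set is an upper contour set for each of them, so the mechanism gives them at least as much. Hence agent 1 receives at most $5/12$ of $a$.

Reporting $a\succ b\succ c\succ d$ gives her $a$ with probability $1/2$ and $\{a,c\}$ with probability one. It is a strong manipulation with gain at least $1/12$.

For $n>4$, let each additional agent rank her own additional object first, and let agents 1 to 4 rank the additional objects last. RSD gives each additional agent her first choice with certainty, and hence so does the mechanism. The argument above is unchanged.
\end{proof}

\end{document}
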